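\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\area{\operatorname{area}}

\begin{document}

\title{Perfectly packing a square one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In connection with a problem of Meir and Moser, Tao proved that if $1/2<t<1$ and $n_0$ is large enough in terms of $t$, then the squares of sidelength $n^{-t}$, $n \geq n_0$, perfectly pack a square. We give a short, self-contained proof of this theorem. It shows that a greedy rule already works: take the widest empty rectangle, line up as many of the next squares as will fit along one of its sides, and repeat.
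\end{abstract}

\maketitle

\section{Introduction}

A family of rectangles\footnote{Rectangles, and in particular squares, are closed and axis-parallel. A rectangle with a side of length zero is discarded whenever one arises.} \emph{packs} a set $\Omega \subset \R^2$ if its members lie in $\Omega$ and no two of them share an interior point. It packs $\Omega$ \emph{perfectly} if, in addition, the part of $\Omega$ left uncovered has measure zero. For a countable packing of a set of finite area, this happens exactly when the areas of the rectangles add up to the area of $\Omega$.

Two old problems of Meir and Moser \cite{meir} ask for a perfect packing of a rectangle by the squares of sidelength $1/n$, $n \geq 2$, and of the unit square by the $\frac1n \times \frac1{n+1}$ rectangles, $n \geq 1$. Neither has been settled. For their versions with finitely many initial pieces removed, Kislovskiy, Lerner and Senkevich \cite{kls} obtained conditional results, and a recent preprint of Jiang \cite{jiang} treats the second problem by a long probabilistic argument.

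The first problem becomes more tractable if $1/n$ is replaced by $n^{-t}$ with $1/2<t<1$. Following work of Chalcraft \cite{chalcraft}, W\"astlund \cite{wastlund} and Jo\'os \cite{joos}, Januszewski and Zielonka \cite{jz} packed a rectangle perfectly by all of these squares when $t \leq 2/3$. Tao \cite{tao} then reached every exponent below $1$, provided that the largest squares are left out:

\begin{theorem}[Tao]\label{main}
For each $1/2<t<1$ there is an $N_0$ such that, whenever $n_0 \geq N_0$, the square of area $\sum_{n=n_0}^\infty n^{-2t}$ has a perfect packing by the squares of sidelength $n^{-t}$, $n \geq n_0$.
\end{theorem}

Tao's method has since been carried over to other sequences of sidelengths by Sono \cite{sono}, and to higher dimensions by McClenagan \cite{mcc}. The purpose of this note is to give a simpler proof of Theorem \ref{main}.

As in the works above, we divide the empty space into rectangles, and use a bound on their perimeters to find one that is wide enough to receive further squares. This idea goes back to \cite{chalcraft}. We insert the squares in rows, which is W\"astlund's ``stack-pack'' strategy \cite{wastlund}. A row leaves a sliver above each square, and one more gap at its end. The slivers have about as much perimeter as the squares themselves, and for this reason the analysis in \cite{wastlund} is confined to $t<2/3$. Tao avoids the slivers. He cuts the available space into blocks of bounded eccentricity, and fills each block with an interlocking two-dimensional array of squares whose gaps have small perimeter. He then closes an induction by means of a weighted perimeter, which assigns $w^\delta h$ to a rectangle with sides $w \leq h$.

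We borrow this weighted perimeter (in a symmetric form), together with the pigeonhole argument by which \cite{tao} extracts a wide rectangle from it. Our point is that, once the weight is present, there is no need to avoid the slivers. With $\delta = 1/t-1$, the weighted perimeter of the empty space stays \emph{bounded} as rows are added, for two reasons.
\begin{itemize}
\item The sliver above the $k$-th square is at most $1/k$ thick, so the weighted perimeters of all the slivers form a convergent series.
\item The gap at the end of a row costs nothing. It is paid for by the shrinking of the rectangle from which the row was cut.
\end{itemize}
(The thinness of the slivers also plays a role in \cite{kls} and \cite{jiang}, and \cite[Section 4]{kls} charges certain end gaps to the ordinary perimeter of the container.) The interlocking arrays, the subdivision into blocks, and the downward induction and compactness argument of \cite{tao} can then all be dropped. No result from the literature is used below. We have made no effort to keep $N_0$ small, and as $t \to 1$ our threshold is larger than the one indicated in \cite{tao}.

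\section{Preliminary reductions}

Fix $1/2<t<1$, and put
$$ s_n \coloneqq n^{-t}, \qquad A_n \coloneqq \sum_{k=n}^\infty s_k^2, \qquad \delta \coloneqq \frac1t - 1, \qquad M \coloneqq 2^{1/\delta}. $$
Then $0<\delta<1$ and $M>2$. The exponent $\delta$ is chosen so that
\begin{equation}\label{area-lower}
A_n \geq \int_n^\infty x^{-2t}\,dx \geq n^{1-2t} = s_n^{1-\delta}.
\end{equation}

Define the \emph{weighted perimeter} of an $a \times b$ rectangle $R$ by
$$ p(R) \coloneqq a^\delta b + a b^\delta, $$
which is increasing in both $a$ and $b$. For a finite family $\cR$ of rectangles, $p(\cR)$ and $\area(\cR)$ denote the sums of the weighted perimeters and of the areas of its members. Let $\eps_k$ be the weighted perimeter of an $s_k \times \frac1k$ rectangle, that is,
$$ \eps_k \coloneqq k^{-(2-t)} + k^{-(t+1/t-1)}. $$
Since $2-t>1$ and $t+1/t>2$, the series $\sum_k \eps_k$ converges.

We will obtain Theorem \ref{main} from the following statement, whose hypotheses are preserved when a row is added.

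\begin{proposition}[Perfectly packing a family of small weighted perimeter]\label{family}
Let $n \geq 1$, and let $\cR$ be a finite family of rectangles with disjoint interiors and with all sidelengths at most $1/2$. Suppose that $\area(\cR) = A_n$ and
\begin{equation}\label{budget}
p(\cR) + \sum_{k=n}^\infty \eps_k \leq \frac1M.
\end{equation}
Then the union of $\cR$ has a perfect packing by the squares of sidelength $s_k$, $k \geq n$.
\end{proposition}

To deduce Theorem \ref{main}, take $n = n_0$ and let $\cR$ consist of one square of area $A_{n_0}$. As $n_0 \to \infty$, the sidelength of this square, its weighted perimeter, and the sum in \eqref{budget} all tend to zero. The proposition therefore applies for all sufficiently large $n_0$.

The only geometric input is the next result, which is proved in Section \ref{sec-row}.

\begin{proposition}[Efficiently packing one row]\label{row}
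Let $n \geq 1$, and let $R$ be a rectangle both of whose sidelengths lie between $Ms_n$ and $1/2$. Then for some $n'>n$ there is a perfect packing of $R$ by the squares of sidelength $s_k$, $n \leq k<n'$, and a finite family $\cR'$ of rectangles with
\begin{equation}\label{increment}
p(\cR') \leq p(R) + \sum_{k=n}^{n'-1} \eps_k.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{family}]
An $a \times b$ rectangle has weighted perimeter $ab\,(a^{\delta-1}+b^{\delta-1})$. If one of its sides is shorter than $Ms_n$, this is at least $(Ms_n)^{\delta-1}$ times its area. If every member of $\cR$ had such a side, then \eqref{area-lower} would give
$$ p(\cR) \geq (Ms_n)^{\delta-1} A_n \geq M^{\delta-1} > \frac1M, $$
contrary to \eqref{budget}. So some $R \in \cR$ has both sides at least $Ms_n$.

Apply Proposition \ref{row} to $R$, place the squares that it provides, and replace $R$ in $\cR$ by the members of $\cR'$. The new family still has disjoint interiors and sidelengths at most $1/2$. Its area is $A_{n'}$, and by \eqref{increment} it satisfies \eqref{budget} with $n'$ in place of $n$. We may therefore repeat this step forever. Each step places at least one more square in the empty space and moves none of the earlier ones, so we obtain a packing by all the squares of sidelength $s_k$, $k \geq n$. Their total area is $A_n$, so the packing is perfect.
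\end{proof}

\begin{remark}
In this proof one can always take $R$ to be a member of $\cR$ whose shorter side is as long as possible. This gives the greedy rule stated in the abstract, in which $\delta$ and $M$ do not appear. The analysis fails at $t=1$, where $\delta=0$: no choice of $M$ gives $M^\delta=2$, and $\eps_k = 2/k$ is not summable.
\end{remark}

\section{Efficiently packing one row}\label{sec-row}

It remains to prove Proposition \ref{row}. Write $R = [0,a] \times [0,b]$ and $s \coloneqq s_n$, and for $k \geq n$ set
$$ x_k \coloneqq \sum_{n \leq j<k} s_j. $$
Let $n'$ be the largest index with $x_{n'} \leq a$. It exists because $\sum_j s_j$ diverges, and $n'>n$ because $s \leq a$. Place the squares
$$ S_k \coloneqq [x_k,x_{k+1}] \times [0,s_k] \qquad (n \leq k<n') $$
along the bottom of $R$. The rest of $R$ splits into the \emph{top} $T$, the \emph{end gap} $E$, and the \emph{slivers} $G_k$, $n \leq k<n'$, where
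$$ T \coloneqq [0,a] \times [s,b], \qquad E \coloneqq [x_{n'},a] \times [0,s], \qquad G_k \coloneqq [x_k,x_{k+1}] \times [s_k,s] $$
(see Figure \ref{fig-row}). These rectangles make up the family $\cR'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!45] (0,0) rectangle (8.67,2);
\foreach \xx/\side in {0/2, 2/1.85, 3.85/1.72, 5.57/1.6, 7.17/1.5}{
  \draw (\xx,0) rectangle ++(\side,2);
  \draw[fill=white] (\xx,0) rectangle ++(\side,\side);
}
\draw (0,2) -- (10,2);
\draw[thick] (0,0) rectangle (10,3.5);
\node at (1,1) {$S_n$};
\node at (2.925,0.925) {$S_{n+1}$};
\node at (4.71,0.86) {$\cdots$};
\node at (6.37,0.8) {$\cdots$};
\node at (7.92,0.75) {$S_{n'-1}$};
\node at (9.335,1) {$E$};
\node at (5,2.75) {$T$};
\node[left] at (0,2) {$s$};
\node[left] at (0,3.5) {$b$};
\node[below] at (8.67,0) {$x_{n'}$};
\node[below] at (10,0) {$a$};
\end{tikzpicture}
\caption{One row in the rectangle $R$, not to scale. The slivers are shaded.}
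\label{fig-row}
\end{figure}

We first treat the top and the end gap together. By the maximality of $n'$ we have $a - x_{n'} < s_{n'} < s$, so $E$ fits in a square of sidelength $s$. As $M^\delta = 2$ and $Ms \leq a$, it follows that
$$ p(E) \leq 2s^{1+\delta} = (Ms)^\delta s \leq a^\delta s. $$
On the other hand,
$$ p(T) = a^\delta(b-s) + a(b-s)^\delta \leq p(R) - a^\delta s. $$
Hence $p(T)+p(E) \leq p(R)$.

Now consider the sliver $G_k$, which has dimensions $s_k \times (s-s_k)$. Since $1/k \leq s_k$ and the $s_j$ decrease,
$$ \frac{k-n}{k} \leq (k-n)s_k \leq x_k \leq a \leq \frac12. $$
In particular $k \leq 2n$. Using also $s/s_k = (k/n)^t \leq k/n$, we get
$$ s-s_k \leq \frac{(k-n)s_k}{n} \leq \frac1{2n} \leq \frac1k. $$
Thus $p(G_k) \leq \eps_k$. Summing over $k$ and adding the bound for $p(T)+p(E)$ gives \eqref{increment}. This completes the proof of Proposition \ref{row}, and with it the proof of Theorem \ref{main}. \qed

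\end{document}
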